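\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pfstep}[1]{\vspace{.5em}\noindent{\it #1.}}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\vb}{\langle v\rangle}
\newcommand{\zb}{\langle z\rangle}
\newcommand{\rd}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the stability of vacuum for the\\ Landau equation with moderately soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

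\begin{document}
\maketitle

\begin{abstract}
Luk proved that small, localized data for the inhomogeneous Landau equation on $\R^3$ with $\gamma\in(-2,0)$ give rise to global smooth solutions which scatter to free transport. We give a short proof of this theorem under weaker assumptions on the data.

The proof consists of one application of the maximum principle. We compare the sum of the squares of the derivatives of the solution with an explicit barrier, which contains a Morawetz-type weight. Oleinik's inequality for non-negative matrices prevents a loss of derivatives. No energy estimate, hierarchy of weights or continuation criterion is needed.
\end{abstract}

\section{Introduction}

Let $f(t,x,v)\geq 0$, with $t\geq 0$ and $x,v\in\R^3$, be the density of a gas governed by the Landau equation. In non-divergence form, the Cauchy problem is
\begin{equation}\label{Landau}
\rd_t f+v\cdot\nabla_x f=(a*f):\nabla_v^2 f+(b*f)f,\qquad f(0,x,v)=\fin(x,v)\geq 0,
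\end{equation}
where the convolutions are taken in $v$ and
\begin{equation}\label{kernels}
a(w):=|w|^{2+\gamma}\Big(I-\frac{w\otimes w}{|w|^2}\Big),\qquad b(w):=2(\gamma+3)|w|^\gamma .
\end{equation}
Throughout, $\gamma\in(-2,0)$, which is the range of \emph{moderately soft potentials}.

Our purpose is to give a simple proof of the following theorem of Luk \cite[Theorem~1.1]{Luk}. We write $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$, and $X_T$ for the energy space $C^0([0,T];H^{4,0}_{\mathrm{ul}})\cap L^2([0,T];H^{4,1}_{\mathrm{ul}})$ (see Section~\ref{sec:notation}).

\begin{theorem}[Luk]\label{thm:main}
Fix $\gamma\in(-2,0)$ and $d_0>0$. Put $M=2+2\lceil\frac{2}{2+\gamma}+4\rceil$ if $\gamma\leq-1$, and $M=2+2\lceil\frac1{|\gamma|}+4\rceil$ if $\gamma>-1$. There is $\underline\ep_0(\gamma,d_0)>0$ with the following property. Suppose that $\fin\geq0$ and that $g:=e^{2d_0\vb^2}\fin$ obeys
\begin{equation}\label{data.Luk}
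\sum_{|\alpha|+|\beta|\leq M}\|\jb{x}^{M+5}\rd_x^\alpha\rd_v^\beta g\|_{L^2_{x,v}}
+\sum_{|\alpha|+|\beta|\leq M-5}\|\jb{x}^{M+5}\vb\,\rd_x^\alpha\rd_v^\beta g\|_{L^\infty_{x,v}}\leq\ep\leq\underline\ep_0 .
\end{equation}
Then \eqref{Landau} has a global solution $f\geq 0$, and both $f$ and $e^{d_0\vb^2}f$ belong to $X_T$ for every $T>0$. It is the only non-negative solution on $[0,T]$ such that $e^{\rho\vb^2}f\in X_T$ for some $\rho>0$. For $t>0$ the solution is $C^\infty$, and it is strictly positive unless $\fin\equiv0$.
\end{theorem}

\begin{remark}[The uniqueness class]
Membership of $X_T$ does not by itself make the integral $a*f$ converge. The uniqueness assertion of \cite{Luk} is the one of \cite{HST}, which includes a Gaussian weight (see \cite[Theorem~3.2]{Luk}). We have written this weight into the statement.
\end{remark}

We deduce Theorem~\ref{thm:main} from a pointwise result in which the number of derivatives and the spatial decay do not depend on $\gamma$. Define
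\[
f^\sharp(t,z):=f(t,y+tv,v),\qquad z=(y,v)\in\R^6 .
\]
We call a solution \emph{classical} if it is continuous for $t\geq0$, and is $C^1$ in $(t,x)$ and $C^2$ in $v$ for $t>0$.

\begin{theorem}\label{thm:pointwise}
Fix $\gamma\in(-2,0)$, $d>0$, $m\geq10$ and an integer $k\geq3$. There are $\ep_0,C>0$, depending only on these parameters, with the following property. Suppose that $0\leq\fin\in C^k(\R^6)$ and that, for some $\ep\leq\ep_0$,
\begin{equation}\label{data}
|\rd_z^\alpha\fin(z)|\leq\ep\,\zb^{-m}e^{-d|v|^2-\vb}\qquad\text{for }|\alpha|\leq k .
\end{equation}
Then \eqref{Landau} has a global classical solution $f\geq0$. For $|\alpha|\leq k-1$, the derivative $\rd_z^\alpha f^\sharp$ is continuous on $[0,\infty)\times\R^6$ and
\begin{equation}\label{bound}
|\rd_z^\alpha f^\sharp(t,z)|\leq C\ep\,\zb^{-m}e^{-d|v|^2+\vb}.
\end{equation}
Any non-negative classical solution $\tilde f$ on $[0,T]$ with the same data and with $\vb^6\tilde f$ bounded coincides with $f$.
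\end{theorem}

The long-time results of \cite[Theorem~1.3, Corollary~1.4, Theorem~1.6]{Luk} follow at once from \eqref{bound}, with $\ep^{3/2}$ improved to $\ep^2$.

\begin{theorem}\label{thm:asymptotics}
Let $f$ be the solution of Theorem~\ref{thm:main}, and let $\sigma:=\min\{1,2+\gamma\}$. The limit $f^\sharp_\infty:=\lim_{t\to\infty}f^\sharp(t)$ exists. For each $\ell\geq0$ there is $C=C(\gamma,d_0,\ell)$ such that
\begin{gather}
\vb^\ell\jb{y}^{M+4}|f^\sharp(t,y,v)-f_\infty^\sharp(y,v)|\leq C\ep^2\jb{t}^{-\sigma},\label{scatter}\\
\int\vb^\ell f(t,x,v)\ud v\leq C\ep\jb{t}^{-3},\qquad
\int\vb^\ell|f(t,x,v)-f^\sharp_\infty(x-tv,v)|\ud v\leq C\ep^2\jb{t}^{-3-\sigma}.\label{macro}
\end{gather}
For some data satisfying \eqref{data.Luk}, $f^\sharp_\infty$ is neither zero nor a Gaussian, and so does not come from a traveling global Maxwellian.
\end{theorem}

\subsection{Method of proof}\label{sec:method}

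\subsubsection{The equation along free transport}

The function $F=f^\sharp$ solves a degenerate parabolic equation on $\R^6$,
\[
\rd_tF=A_t[F]:\nabla_z^2F+V_t[F]F,
\]
whose coefficients are linear in $F$ and commute with $\rd_z$. If $F$ and its derivatives are $O(\ep\zb^{-10})$, then the coefficients and their derivatives are all $O(\ep\lambda)$, where
\begin{equation}\label{def:lambda}
\lambda(t,z):=\frac{\jb{t}^{-\gamma}\zb^{2+\gamma}}{R^3},\qquad R(t,z):=\sqrt{1+t^2+|y+tv|^2}.
\end{equation}
This single bound contains both the dispersion and the null structure found in \cite{Luk}.

\subsubsection{The barrier}

Using only $R\geq\jb t$, we get $\lambda\leq\jb t^{-3-\gamma}\zb^{2+\gamma}$. This is integrable in time, but it loses powers of $\jb y$, which data with polynomial decay in space cannot afford. In \cite{Luk}, that loss is handled by a hierarchy of weights.

The main observation here is that $\int_0^\infty\lambda\ud t\ls\vb$ \emph{uniformly in $y$}, and that an explicit function shows it:
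\begin{equation}\label{def:Gamma}
\Gamma:=\rd_tR-\Big(\frac{\zb}{\zb+t}\Big)^{2+\gamma}\qquad\text{satisfies}\qquad\rd_t\Gamma\gtrsim\lambda,\quad|\Gamma|\leq\vb+1 .
\end{equation}
The first term works for $\jb t\leq\zb$, by the convexity of $R$ in $t$, and the second works for $\jb t\geq\zb$. In the original variables, $\rd_tR=(t+x\cdot v)/\sqrt{1+t^2+|x|^2}$ is affine in $v$, so it interacts well with the diffusion. Consequently
\begin{equation}\label{def:B}
B(t,z):=\zb^{-m}e^{-d|v|^2+\Gamma(t,z)}
\end{equation}
is a supersolution with enough room to absorb every term of relative size $\ep\lambda$. The same weight serves for all derivatives.

\subsubsection{Bernstein's method}

Differentiating the equation produces the commutator $\rd A:\nabla^2F$, which has one derivative too many. In \cite{Luk}, this is the reason for coupling the maximum principle to $L^2$ estimates through a descent scheme. We instead apply the maximum principle to $U=\sum_{|\alpha|\leq k}(\rd^\alpha F)^2$. The equation for $U$ has a dissipative term, and by Oleinik's inequality this term absorbs the commutator, however degenerate $A$ is.

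The resulting estimate is linear: if the coefficients are generated by any small non-negative function, then $\sup_z U/B^2$ is non-increasing. We can therefore construct the global solution directly, by delaying the coefficients in time and passing to a limit. No local existence theorem for \eqref{Landau} is used.

\subsection{Related works}

\subsubsection{Stability of vacuum}

The near-vacuum theory of the cutoff Boltzmann equation starts with Illner--Shinbrot \cite{IS}, and Bellomo--Toscani \cite{BT} treated polynomial decay in space. These works use barriers moving with the free flow and integrate the collision rate along free trajectories. Our proof carries that strategy over to the Landau equation.

The closest earlier work is \cite{Luk}. From it we take the commuting vector fields (our $\rd_z$), the weights $\jb{x-tv}$, the null structure and the use of a weighted maximum principle. Chaturvedi treated hard potentials \cite{Ch1} and the non-cutoff Boltzmann equation \cite{Ch2}, by energy methods with hierarchies of weights. For very soft potentials, see Chaturvedi--Luk \cite{CL} and Li \cite{Li}. The rescaled velocity in the proof of Lemma~\ref{lem:integral} also appears in \cite{CL}, and a closely related one appears in \cite{Li}.

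\subsubsection{Regularity theory for the Landau equation}

Barriers in the velocity variable are used by Cameron--Silvestre--Snelson \cite{CSS} and Golding--Henderson--Silvestre \cite{GHS}. The use of $a(w)w=0$ to propagate Gaussian weights is standard \cite{CSS,HST,Luk}. The continuation criteria of \cite{HST,GHS} rest on De Giorgi and Schauder theory for kinetic equations, and we do not use them. The only result about the Landau equation that we quote is the short-time smoothing and positivity theorem of Henderson--Snelson--Tarfulea \cite{HST}, which \cite{Luk} also quotes. It plays no role in Theorem~\ref{thm:pointwise}.

\subsubsection{Sources of the tools}

Bernstein's method for degenerate parabolic equations, including Lemmas~\ref{lem:Bernstein} and \ref{lem:linear} below, is due to Oleinik \cite{Ol}; see also \cite[Section~3.2]{SV}. We include the proofs. The function $\rd_tR$ is a space-time version of the Morawetz-type multiplier in the moment lemma of Lions--Perthame \cite{LP}. Placing such a function in an exponent is in the spirit of Alinhac's ghost weight \cite{Al}. Approximation by a time delay is Tonelli's device for ordinary differential equations.

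\subsection{Outline of the paper}

\textbf{Section~\ref{sec:notation}} fixes the notation, and \textbf{Section~\ref{sec:smooth}} records the theorem quoted from \cite{HST}. The coefficients are estimated in \textbf{Section~\ref{sec:coeff}} and the barrier in \textbf{Section~\ref{sec:barrier}}. \textbf{Section~\ref{sec:MP}} contains the maximum principle argument. Theorems~\ref{thm:pointwise} and \ref{thm:main} are proved in \textbf{Section~\ref{sec:everything}}, and Theorem~\ref{thm:asymptotics} in \textbf{Section~\ref{sec:long}}.

\section{Notations}\label{sec:notation}

\textbf{Conventions.} We abbreviate $\tau:=\jb t$. The symbols $\nabla$ and $\rd^\alpha$ without subscript refer to $z=(y,v)\in\R^6$, and $x$ stands for $y+tv$. For symmetric matrices, $A:H=\tr(AH)$ and $|A|$ is the operator norm. Unless otherwise stated, the constants in $\ls$ and $O(\cdot)$ depend only on $\gamma,d,m,k$. We fix $\chi\in C_c^\infty(\R^6;[0,1])$ equal to $1$ on the unit ball, and set $\chi_n(z):=\chi(z/n)$ for $n\geq1$.

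\textbf{Norms.} For $G\in C^j(\R^6)$, let
\[
\|G\|_j:=\max_{|\alpha|\leq j}\ \sup_z\ \zb^{10}|\rd^\alpha G(z)| .
\]
The norm of $H^{4,\ell}_{\mathrm{ul}}$ is $\sum_{|\alpha|+|\beta|\leq4}\sup_{x_0}\|\psi(x-x_0)\vb^\ell\rd_x^\alpha\rd_v^\beta h\|_{L^2_{x,v}}$, where $\psi\in C_c^\infty(\R^3;[0,1])$ is a fixed function equal to $1$ on the unit ball.

\textbf{The equation for $f^\sharp$.} Define $E_t:\R^3\to\R^6$ and the operator $D$ by
\[
E_tw:=(-tw,w),\qquad D:=E_t^T\nabla=\nabla_v-t\nabla_y .
\]
Then $|E_tw|=\tau|w|$, and $D$ is the velocity gradient at fixed $x$. Since $f(t,x,v-w)=f^\sharp(t,z-E_tw)$, equation \eqref{Landau} says that $F=f^\sharp$ solves
\begin{equation}\label{eq:F}
\rd_tF=Q_t(F,F),\qquad F(0)=\fin,\qquad\text{where}\quad Q_t(G,F):=A_t[G]:\nabla^2F+V_t[G]F
\end{equation}
and
\begin{equation}\label{def:AV}
A_t[G](z):=\int_{\R^3}E_ta(w)E_t^T\,G(z-E_tw)\ud w,\qquad V_t[G](z):=\int_{\R^3}b(w)\,G(z-E_tw)\ud w .
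\end{equation}
The symmetric $6\times6$ matrix $A_t[G]$ is non-negative when $G\geq0$.

\section{Smoothness and positivity}\label{sec:smooth}

The following statement combines Theorems~1.3(i) and 1.4 of \cite{HST}, in the numbering of the arXiv version. It is used only in Section~\ref{sec:proof.main}.

\begin{theorem}[Henderson--Snelson--Tarfulea]\label{thm:HST}
Let $f\geq0$ solve \eqref{Landau} on $[0,T]$, with $e^{\rho\vb^2}f\in X_T$ for some $\rho>0$. Then $f\in C^\infty((0,T]\times\R^6)$. If $f\not\equiv0$, then $f>0$ on $(0,T]\times\R^6$.
\end{theorem}

\section{Estimates for the coefficients}\label{sec:coeff}

Recall $\lambda$ and $R$ from \eqref{def:lambda}.

\begin{lemma}\label{lem:integral}
For all $t\geq0$ and $z\in\R^6$,
\[
\int_{\R^3}\big(\tau^2|w|^{2+\gamma}+|w|^\gamma\big)\jb{z-E_tw}^{-8}\ud w\ls\lambda(t,z).
\]
\end{lemma}

\begin{proof}
Let $\xi:=(v-ty)/\tau$. The identity $\tau^2|z|^2=|y+tv|^2+|v-ty|^2$ shows that $|\xi|\leq|z|$. Applied to the point $z-E_tw=(y+tw,v-w)$, it gives
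\[
\jb{z-E_tw}^2=\frac{R^2}{\tau^2}+|\xi-\tau w|^2 .
\]
Since $R\geq\tau$, we obtain $\jb{z-E_tw}^{-8}\leq(\tau/R)^3\jb{\xi-\tau w}^{-5}$. After the substitution $u=\tau w$, the integral is therefore at most
\[
\frac{\tau^{-\gamma}}{R^3}\int_{\R^3}\frac{|u|^{2+\gamma}+|u|^\gamma}{\jb{\xi-u}^5}\ud u\ls\frac{\tau^{-\gamma}\jb\xi^{2+\gamma}}{R^3}\leq\lambda .
\]
Here we used $|u|^{2+\gamma}\ls\jb\xi^{2+\gamma}\jb{\xi-u}^{2+\gamma}$ and $|u|^\gamma\leq1+|u|^\gamma\mathbf 1_{|u|\leq1}$, together with $-2<\gamma<0$.
\end{proof}

\begin{proposition}\label{prop:coeff}
If $|\alpha|\leq j\leq k$ and $|z'-z|\leq1$, then
\[
|\rd^\alpha A_t[G](z')|+|\rd^\alpha V_t[G](z')|\ls\|G\|_j\,\lambda(t,z).
\]
\end{proposition}

\begin{proof}
In \eqref{def:AV}, the derivatives fall on $G$, and $|\rd^\alpha G(z'-E_tw)|\ls\|G\|_j\jb{z-E_tw}^{-10}$. Since $|E_ta(w)E_t^T|\leq\tau^2|w|^{2+\gamma}$, the claim follows from Lemma~\ref{lem:integral}.
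\end{proof}

\section{The barrier}\label{sec:barrier}

Recall $\Gamma$ and $B$ from \eqref{def:Gamma} and \eqref{def:B}.

\begin{proposition}\label{prop:barrier}
For all $t\geq0$ and $z\in\R^6$, and all $G$ with $\|G\|_0<\infty$,
\begin{gather}
\zb^{-m}e^{-d|v|^2-\vb-1}\leq B\leq\zb^{-m}e^{-d|v|^2+\vb},\label{B.size}\\
\rd_t(B^2)\geq\tfrac{2+\gamma}{4}\,\lambda B^2,\label{B.time}\\
|A_t[G]:\nabla^2(B^2)|\ls\|G\|_0\,\lambda B^2 .\label{B.diffusion}
\end{gather}
\end{proposition}

\begin{proof}
Put $r:=\zb$, $q:=r/(r+t)\in(0,1]$ and $\Phi:=\rd_tR=(t+x\cdot v)/R$. Then $\Gamma=\Phi-q^{2+\gamma}$. The Cauchy--Schwarz inequality gives $|\Phi|\leq\vb$, which proves \eqref{B.size}.

\pfstep{Step 1: Proof of \eqref{B.time}} From $R^2=\jb y^2+2t\,y\cdot v+t^2\vb^2$ we compute
\[
\rd_t\Phi=\rd_t^2R=\frac{\jb y^2\vb^2-(y\cdot v)^2}{R^3}\geq\frac{r^2}{R^3}.
\]
Hence
\[
\rd_t\Gamma\geq\frac{r^2}{R^3}+(2+\gamma)\frac{r^{2+\gamma}}{(r+t)^{3+\gamma}} .
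\]
If $\tau\leq r$, the first term is at least $(\tau/r)^{-\gamma}r^2R^{-3}=\lambda$, because $\gamma<0$. If $\tau\geq r$, then $r+t\leq2\tau$, and the second term is at least $\frac{2+\gamma}8r^{2+\gamma}\tau^{-3-\gamma}\geq\frac{2+\gamma}8\lambda$. In both cases $\rd_t\Gamma\geq\frac{2+\gamma}8\lambda$, which is \eqref{B.time}.

\pfstep{Step 2: Proof of \eqref{B.diffusion}} Write
\[
\Theta:=\log B=-d|v|^2+\Phi+h,\qquad h:=-m\log r-q^{2+\gamma}.
\]
Since $r\rd_rq=q(1-q)$, the functions $r\rd_rh$ and $(r\rd_r)^2h$ are bounded. As $r\geq1$ and $\nabla r$, $\nabla^2r$ are bounded, so are $\nabla h$ and $\nabla^2h$. Thus $|Dh|\ls\tau$ and $|D^2h|\ls\tau^2$. Next, $D$ annihilates $x$ and $R$, so that $D\Phi=x/R$ and $D^2\Phi=0$. Altogether,
\[
D\Theta=-2dv+O(\tau),\qquad D^2\Theta=O(\tau^2).
\]
Because $a(w)w=0$, we may replace $v$ by $v-w$ in the quadratic form $D\Theta\cdot a(w)D\Theta$. Since $|v-w|\leq|z-E_tw|$, it follows that
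\[
\frac{|a(w):D^2(B^2)|}{B^2}=\big|2a(w):D^2\Theta+4D\Theta\cdot a(w)D\Theta\big|\ls\tau^2|w|^{2+\gamma}\jb{z-E_tw}^2 .
\]
By \eqref{def:AV}, $A_t[G]:\nabla^2(B^2)=\int a(w):D^2(B^2)(t,z)\,G(z-E_tw)\ud w$. Lemma~\ref{lem:integral} now gives \eqref{B.diffusion}.
\end{proof}

\section{The maximum principle argument}\label{sec:MP}

\subsection{Two lemmas on linear degenerate parabolic equations}

In this subsection we consider
\begin{equation}\label{eq:linear}
\rd_tF=\cA:\nabla^2F+\cV F
\end{equation}
on $I\times\R^6$, where $I=[t_0,t_1]$ and $\cA(t,z)$ is a non-negative symmetric matrix. The functions $\cA,\cV,F$ are smooth in $z$, and all their $z$-derivatives are continuous in $(t,z)$.

\begin{lemma}\label{lem:Bernstein}
Let $F$ solve \eqref{eq:linear}, let $j\geq2$, and put $U:=\sum_{|\alpha|\leq j}(\rd^\alpha F)^2$. Fix $(t,z)$, and suppose that
\[
|\rd^\alpha\cA(t,z')|+|\rd^\alpha\cV(t,z')|\leq\mu\qquad\text{for }|\alpha|\leq j,\ |z'-z|\leq1 .
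\]
Then $\rd_tU-\cA:\nabla^2U\leq K_j\,\mu\,U$ at $(t,z)$, where $K_j$ depends only on $j$.
\end{lemma}

\begin{proof}
\pfstep{Step 1: Oleinik's inequality} We claim that, at $(t,z)$, every symmetric matrix $H$ satisfies
\begin{equation}\label{Oleinik}
|\rd_l\cA:H|\leq4\sqrt{\mu\,\tr(H\cA H)},\qquad l=1,\dots,6 .
\end{equation}
For a unit vector $\omega$, let $p(s):=\omega\cdot\cA(t,z+se_l)\omega$. On $[-1,1]$ we have $0\leq p\leq\mu$ and $|p''|\leq\mu$. Taylor's formula and $p(\pm s)\geq0$ give $|p'(0)|\leq p(0)/s+\mu s/2$ for $0<s\leq1$. Taking $s=\sqrt{p(0)/\mu}$, or $s\to0$ if $p(0)=0$, we get $|p'(0)|\leq\frac32\sqrt{\mu p(0)}$.

Now write $H=\sum_{i=1}^6h_i\,\omega_i\otimes\omega_i$ with $\omega_i$ orthonormal. Then
\[
|\rd_l\cA:H|\leq\tfrac32\sqrt\mu\sum_i|h_i|(\omega_i\cdot\cA\omega_i)^{1/2}\leq\tfrac32\sqrt{6\mu}\Big(\sum_ih_i^2\,\omega_i\cdot\cA\omega_i\Big)^{1/2}.
\]
The last sum equals $\tr(H\cA H)$, which proves \eqref{Oleinik}.

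\pfstep{Step 2: The equation for $U$} Let $\mathcal D:=\sum_{|\alpha|\leq j}\nabla\rd^\alpha F\cdot\cA\nabla\rd^\alpha F\geq0$. By the Leibniz rule,
\[
\tfrac12(\rd_tU-\cA:\nabla^2U)=-\mathcal D+\sum_{|\alpha|\leq j}\rd^\alpha F\Big(\rd^\alpha(\cV F)+\sum_{0\neq\beta\leq\alpha}\binom\alpha\beta\rd^\beta\cA:\nabla^2\rd^{\alpha-\beta}F\Big).
\]
The term $\rd^\alpha(\cV F)$ and the terms with $|\beta|\geq2$ contain at most $j$ derivatives of $F$, so they are $O(\mu\sqrt U)$. If $|\beta|=1$, the matrix $H=\nabla^2\rd^{\alpha-\beta}F$ satisfies
\[
\tr(H\cA H)=\sum_{i=1}^6\nabla\rd_i\rd^{\alpha-\beta}F\cdot\cA\nabla\rd_i\rd^{\alpha-\beta}F\leq\mathcal D,
\]
so these terms are $O(\sqrt{\mu\mathcal D})$ by \eqref{Oleinik}. With $K$ depending only on $j$, we conclude that
\[
\tfrac12(\rd_tU-\cA:\nabla^2U)\leq-\mathcal D+K\sqrt{\mu U\mathcal D}+K\mu U\leq(K^2+K)\mu U .\qedhere
\]
\end{proof}

Let $\cS(I)$ be the class of functions on $I\times\R^6$ which vanish for $z$ outside a compact set, are smooth in $z$, and have all $z$-derivatives (including the one of order zero) Lipschitz in $(t,z)$.

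\begin{lemma}\label{lem:linear}
Let $\cA,\cV\in\cS(I)$ with $\cA\geq0$, and let $0\leq F_0\in C_c^\infty(\R^6)$. Then \eqref{eq:linear} has a solution $0\leq F\in\cS(I)$ with $F(t_0)=F_0$.
\end{lemma}

\begin{proof}
Add $\nu\Delta F$, with $0<\nu\leq1$, to the right side of \eqref{eq:linear}. The equation is then uniformly parabolic, and all $z$-derivatives of its coefficients are bounded and Lipschitz. By the classical theory \cite[Chapters~8--9]{Kr}, it has a solution $F^\nu\geq0$ with data $F_0$, all of whose $z$-derivatives are bounded and continuous.

For each $j\geq2$, Lemma~\ref{lem:Bernstein} applies with a constant $\mu$ independent of $\nu$. The maximum principle for bounded functions then bounds $\rd^\alpha F^\nu$, $|\alpha|\leq j$, uniformly in $\nu$. The equation gives uniform bounds for every $\rd_t\rd^\alpha F^\nu$ as well. By the Arzel\`a--Ascoli theorem, a subsequence converges as $\nu\to0$ to a solution $F\geq0$ of \eqref{eq:linear} with the same bounds. Outside the supports of $\cA$ and $\cV$ we have $\rd_tF=0$, so $F\in\cS(I)$.
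\end{proof}

\subsection{The main estimate}

For $t\geq0$ and $\phi\in C^k(\R^6)$, define
\[
N_t(\phi):=\sup_z\frac1{B(t,z)}\Big(\sum_{|\alpha|\leq k}|\rd^\alpha\phi(z)|^2\Big)^{1/2}.
\]
Since $m\geq10$ and $d>0$, \eqref{B.size} implies
\begin{equation}\label{N.controls}
\|\phi\|_k\ls N_t(\phi)\qquad\text{uniformly in }t\geq0 .
\end{equation}

\begin{proposition}\label{prop:main}
There is $\delta=\delta(\gamma,d,m,k)>0$ with the following property. Let $I=[t_0,t_1]\subset[0,\infty)$ and $n\geq1$. Let $0\leq G\in\cS(I)$ satisfy $\|G(t)\|_k\leq\delta$ for $t\in I$, and let $0\leq F_0\in C_c^\infty(\R^6)$. Then the problem
\[
\rd_tF=\chi_n\,Q_t(G(t),F(t)),\qquad F(t_0)=F_0,
\]
has a solution $0\leq F\in\cS(I)$, and $N_t(F(t))\leq N_{t_0}(F_0)$ for all $t\in I$.
\end{proposition}

\begin{proof}
Let $\cA:=\chi_nA_t[G(t)]\geq0$ and $\cV:=\chi_nV_t[G(t)]$. For $z$ in the support of $\chi_n$, only a bounded set of $w$ contributes to \eqref{def:AV}. Hence $\cA,\cV\in\cS(I)$, and Lemma~\ref{lem:linear} provides $F$.

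Let $U:=\sum_{|\alpha|\leq k}(\rd^\alpha F)^2$ and $L:=\rd_t-\cA:\nabla^2$. The derivatives of $\chi_n$ are bounded uniformly in $n$. By Proposition~\ref{prop:coeff}, Lemma~\ref{lem:Bernstein} therefore applies at each $(t,z)$ with $\mu\ls\delta\lambda(t,z)$. Together with \eqref{B.time} and \eqref{B.diffusion}, this gives
\[
LU\leq K\delta\lambda U,\qquad L(B^2)\geq\big(\tfrac{2+\gamma}4-K\delta\big)\lambda B^2,
\]
where $K=K(\gamma,d,m,k)$. Choose $\delta$ so that $2K\delta<\frac{2+\gamma}4$.

Since $U$ has compact support, $U/B^2$ attains its maximum $P$ over $I\times\R^6$. Suppose that $P>0$ and that the maximum is attained at a point with $t>t_0$. At that point $U-PB^2$ attains its maximum value $0$, so
\[
0\leq L(U-PB^2)\leq\big(2K\delta-\tfrac{2+\gamma}4\big)\lambda PB^2<0 .
\]
This is impossible. Thus the maximum is attained at $t=t_0$, as claimed.
\end{proof}

\section{Putting everything together}\label{sec:everything}

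\subsection{Existence and uniqueness (Proof of Theorem~\ref{thm:pointwise})}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
\pfstep{Step 1: Approximate solutions} By \eqref{data} and \eqref{B.size}, $N_0(\chi_n\fin)\ls\ep$. The function $\chi_n\fin$ belongs to $C^k_c(\R^6)$, so its mollifications converge to it in the norm $N_0$. We can therefore choose $0\leq\phi_n\in C_c^\infty(\R^6)$ with
\[
N_0(\phi_n)\leq K_0\ep,\qquad\phi_n\to\fin\ \text{ locally uniformly},
\]
where $K_0=K_0(\gamma,d,m,k)$. By \eqref{N.controls}, we can fix $\ep_0$ so small that $N_t(\phi)\leq K_0\ep_0$ implies $\|\phi\|_k\leq\delta$.

Set $F_n(t):=\phi_n$ for $-\frac1n\leq t\leq0$. On the intervals $[\frac in,\frac{i+1}n]$, $i=0,1,2,\dots$, solve successively the linear equation
\begin{equation}\label{eq:delay}
\rd_tF_n(t)=\chi_n\,Q_t\big(F_n(t-\tfrac1n),F_n(t)\big).
\end{equation}
If $F_n\geq0$ has been constructed up to time $\frac in$ with $N_t(F_n(t))\leq K_0\ep$ for $0\leq t\leq\frac in$, then $G(t)=F_n(t-\frac1n)$ satisfies the hypotheses of Proposition~\ref{prop:main} on the next interval. That proposition extends $F_n$, with the same bound. By induction, $F_n\geq0$ is defined for all times and
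\begin{equation}\label{uniform}
|\rd^\alpha F_n|\leq K_0\ep B\qquad\text{on }[0,\infty)\times\R^6,\quad|\alpha|\leq k .
\end{equation}

\pfstep{Step 2: Passing to the limit} By \eqref{eq:delay}, \eqref{uniform} and Proposition~\ref{prop:coeff}, $|\rd_tF_n|\ls\ep^2\lambda B$. By the Arzel\`a--Ascoli theorem, a subsequence of $F_n$ converges locally uniformly on $[0,\infty)\times\R^6$ to some $F\geq0$. By interpolation with \eqref{uniform}, the $z$-derivatives of order at most $k-1$ converge locally uniformly too. Note that $k-1\geq2$.

The functions $F_n(t-\frac1n)$ converge pointwise to $F(t)$ and are bounded by $\delta\zb^{-10}$. Dominated convergence, first in \eqref{def:AV} and then in the time integral of \eqref{eq:delay}, yields
\[
F(t,z)=\fin(z)+\int_0^tQ_s(F(s),F(s))(z)\ud s .
\]
The integrand is continuous in $(s,z)$, so $F$ solves \eqref{eq:F}. Hence $f(t,x,v):=F(t,x-tv,v)$ is a classical solution of \eqref{Landau}. The bound \eqref{bound} follows from \eqref{uniform} and \eqref{B.size}.

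\pfstep{Step 3: Uniqueness} Let $\tilde f$ be as in the statement. In this step, constants may depend on $T$, $f$ and $\tilde f$. We use the elementary bound
\begin{equation}\label{crude}
\vb^{-2}|a*\phi|+|b*\phi|\ls\|\vb^6\phi\|_{L^\infty}.
\end{equation}
Put $\tilde a:=a*\tilde f\geq0$ and $h:=\tilde f-f$. Then
\[
(\rd_t+v\cdot\nabla_x)h=\tilde a:\nabla_v^2h+(b*\tilde f)h+(a*h):\nabla_v^2f+(b*h)f .
\]
By \eqref{bound}, $\vb^8(f+|\nabla_v^2f|)$ is bounded on $[0,T]\times\R^6$. Using \eqref{crude} and $|\nabla_v^2\vb^{-6}|\ls\vb^{-8}$, we find that the bounded function $u:=\vb^6h$ satisfies
\[
|\tilde Lu|\leq K\|u(t)\|_{L^\infty},\qquad\tilde L:=\rd_t+v\cdot\nabla_x-\tilde a:\nabla_v^2+12\vb^{-2}(\tilde av)\cdot\nabla_v,
\]
for some $K>0$. Since $|\tilde a|\ls\vb^2$, the function $p:=e^{K't}(1+|x|^2+|v|^2)$ satisfies $\tilde Lp>0$ for $K'$ large.

Suppose $u(t_0)=0$, and let $S$ be the supremum of $|u|$ over the slab $t_0\leq t\leq\min\{T,t_0+\frac1{2K}\}$. For $\eta>0$, each of the functions $W=\pm u-KS(t-t_0)-\eta p$ is negative at $t=t_0$ and for large $|(x,v)|$. Since $\tilde LW<0$, it has no positive maximum in the slab. Letting $\eta\to0$ gives $S\leq S/2$, so $S=0$. Starting from $t_0=0$, finitely many such steps give $u\equiv0$.
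\end{proof}

\subsection{The energy space (Proof of Theorem~\ref{thm:main})}\label{sec:proof.main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $\gamma\in(-2,0)$ we have $M\geq14$. The second sum in \eqref{data.Luk} thus shows that $\fin\in C^5$ and
\[
|\rd^\alpha\fin|\ls\ep\jb x^{-M-5}\vb^5e^{-2d_0\vb^2},\qquad|\alpha|\leq5 .
\]
As $\jb{(x,v)}\leq\jb x\vb$, condition \eqref{data} holds with
\begin{equation}\label{parameters}
k=5,\qquad m=M+5,\qquad d=\tfrac32d_0,
\end{equation}
and with $\ep$ replaced by $C(\gamma,d_0)\ep$. For $\underline\ep_0$ small, Theorem~\ref{thm:pointwise} gives a global solution $f\geq0$.

Fix $T>0$, and let $\rho\in\{0,d_0\}$ and $|\alpha|+|\beta|\leq4$. The function $\vb\rd_x^\alpha\rd_v^\beta(e^{\rho\vb^2}f)$ is continuous on $[0,T]\times\R^6$. By \eqref{bound}, it is bounded there by $C_T\jb{(x,v)}^{-10}$, which is square integrable. By dominated convergence it belongs to $C^0([0,T];L^2(\R^6))$. Hence $f$ and $e^{d_0\vb^2}f$ lie in $X_T$, and Theorem~\ref{thm:HST} gives smoothness and positivity.

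Finally, let $\tilde f\geq0$ be a solution with the same data and with $e^{\rho\vb^2}\tilde f\in X_T$ for some $\rho>0$. By the embedding $H^4(\R^6)\subset C^0\cap L^\infty$, $\tilde f$ is continuous and $\vb^6\tilde f$ is bounded. By Theorem~\ref{thm:HST}, $\tilde f$ is classical. Theorem~\ref{thm:pointwise} then gives $\tilde f=f$.
\end{proof}

\section{Long-time asymptotics}\label{sec:long}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotics}]
We use the parameters \eqref{parameters}, and allow constants to depend on $\ell$.

\pfstep{Step 1: Existence of the limit} Since $|y|\leq|x|+t|v|$, we have $\zb\ls R\vb$. Write $2+\gamma=\sigma+\theta$, so that $\theta\in[0,1)$. Then
\[
\lambda\ls\tau^{-\gamma}\zb^\sigma\vb^\theta R^{\theta-3}\leq\tau^{-1-\sigma}\zb\vb .
\]
By \eqref{eq:F}, \eqref{bound} and Proposition~\ref{prop:coeff},
\[
\vb^\ell|\rd_tf^\sharp|\ls\ep^2\lambda\,\vb^\ell\zb^{-m}e^{-d|v|^2+\vb}\ls\ep^2\tau^{-1-\sigma}\zb^{-M-4}.
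\]
Integration in time shows that $f^\sharp_\infty$ exists and that $\vb^\ell|f^\sharp-f^\sharp_\infty|\ls\ep^2\tau^{-\sigma}\zb^{-M-4}$. This implies \eqref{scatter}. Combining this bound and \eqref{bound} with $\int\jb{(x-tv,v)}^{-4}\ud v\ls\tau^{-3}$, we obtain \eqref{macro}.

\pfstep{Step 2: A limit that is not Gaussian} Choose $z_0\neq0$ and $0\leq\phi\in C_c^\infty(\R^6)$ with $\phi(\pm z_0)=1$ and $\phi(0)=0$. Take $\fin=\eta\phi$ with $\eta>0$ small. At $t=0$, \eqref{scatter} gives $|f^\sharp_\infty-\eta\phi|\leq C_\phi\eta^2$. For small $\eta$, it follows that $f^\sharp_\infty(0)<\min\{f^\sharp_\infty(z_0),f^\sharp_\infty(-z_0)\}$. This inequality fails for the zero function, and it fails for every Gaussian by log-concavity.
\end{proof}

\end{document}
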